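\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\K}{{\mathbf K}^{MW}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\SH}{{\mathbf{SH}}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\CH}{\widetilde{CH}}
\newcommand{\tdeg}{\widetilde{\deg}}
\newcommand{\Sus}{\Sigma^{\infty}_{\pone}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question*}{Question}
\newtheorem{thmintro}{Theorem}
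\numberwithin{equation}{section}

\title{{\bf Quadratic zero cycles and stable $\aone$-homotopy\\ without duality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asok and Haesemeyer identified the zeroth stable $\aone$-homotopy sheaf of a smooth proper variety with its Chow--Witt group of zero cycles. We reprove their theorem by showing that the two objects have the same universal property. The argument needs only Morel's foundational results on homotopy modules. It uses no duality theorem, no Thom isomorphism and no reduction to projective varieties, and it gives a formula for the isomorphism.
\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}
Let $k$ be an infinite perfect field of characteristic different from $2$, and let $X$ be a smooth proper $k$-variety of dimension $d$. In topology, the zeroth stable homotopy group of a space with a disjoint base point is the free abelian group on its path components. This follows from a universal property, and duality plays no part even when the space is a closed manifold. The algebraic counterpart of that group is a Nisnevich sheaf $\bpi_0^s(\Sus X_+)$. Asok and Haesemeyer \cite{AH} described it by means of the Chow--Witt group
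\[
\CH_0(X)=H^d_{\Nis}(X,\K_d(\omega_X))
\]
of Barge--Morel and Fasel \cite{BM,Fa1}, whose elements are represented by sums of closed points with quadratic forms as coefficients. Their proof, like all later ones known to us, goes through duality for $X$.

\begin{question*}
Can this description also be read off from a universal property?
\end{question*}

We show that it can, and so reprove the three principal theorems of \cite{AH}. The first is an arithmetic application. A \emph{rational point up to stable $\aone$-homotopy} is a section of $\Sus X_+\to\Sus\Spec k_+$ in the stable $\aone$-homotopy category $\SH(k)$.

\begin{thmintro}[Asok--Haesemeyer; see Theorem \ref{thm:points}]
The variety $X$ carries a $0$-cycle of degree $1$ exactly when it has a rational point up to stable $\aone$-homotopy.
\end{thmintro}

The second is the main theorem.

\begin{thmintro}[Asok--Haesemeyer; see Theorem \ref{thm:main}]\label{intro:main}
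There is an isomorphism
\[
\bpi_0^s(\Sus X_+)(L)\cong\CH_0(X_L),
\]
natural in the finitely generated extension $L$ of $k$.
\end{thmintro}

In $\SH(k)$ the role of abelian groups is played by Morel's homotopy modules. His connectivity theorem shows that $\bpi_0^s(\Sus X_+)$ is the degree $0$ part of the free homotopy module on $X$. We prove in three steps that quadratic zero cycles are free on $X$ as well.

First, the groups $\CH_0(X_L)$ form the degree $0$ part of a homotopy module $\cZ$, and taking the cycle of a point defines a morphism $X\to\cZ_0$ (\S\ref{ss:module}). Second, if $M$ is a homotopy module, every morphism $u:X\to M_0$ extends to $\cZ$: a closed point $x$ of $X_L$ with coefficient $q$ is sent to
\[
\tr_{\kappa(x)/L}(q\cdot u(x))
\]
(\S\ref{ss:existence}). Third, the extension is unique, because the symbol $[t-\theta]$ trades a closed point for one of smaller degree (\S\ref{ss:uniqueness}).

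The displayed formula also yields the compatibilities.

\begin{thmintro}[Asok--Haesemeyer; see Theorem \ref{thm:compat}]
Under the isomorphism of Theorem \ref{intro:main}, the Hurewicz map to Suslin homology becomes the forgetful surjection $\CH_0(X_L)\to CH_0(X_L)$, and the map induced by $X\to\Spec k$ becomes the quadratic degree $\tdeg:\CH_0(X_L)\to GW(L)$. The rank of the quadratic degree is the degree of the underlying cycle.
\end{thmintro}

\subsubsection*{Relationship with other work}
The proof in \cite{AH} combines a Hurewicz theorem, a reduction to projective varieties, Atiyah duality, a weak cancellation theorem and a twisted Thom isomorphism. Ananyevskiy \cite[\S5]{An} treats all weights for projective $X$, again by Atiyah duality. The quickest earlier route we know starts from duality for smooth proper morphisms in the six functor formalism (\cite{Ay,CD}; see \cite[\S\S2--3]{Ho}) and reads the answer from a corner of a niveau spectral sequence; compare the computation of Borel--Moore homology in \cite{MW}. That deduction is short once duality is granted, because the weight of the proof lies in the duality theorem. The simplification here is to remove that theorem altogether. Besides Morel's description of the heart of $\SH(k)$ and of the sphere, which all these proofs use, we need only his residues and transfers and the Rost--Schmid resolution built from them. Properness enters through the valuative criterion alone.

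The strategy comes from ordinary Chow theory. Merkurjev \cite[Theorem 2.10]{Me} proved that zero cycles with Milnor $K$-theory coefficients corepresent unramified elements in Rost's cycle modules, and Kahn \cite{Ka} related this to Suslin homology. Theorem \ref{thm:universal} is the analogue for homotopy modules, and the displayed formula is Merkurjev's pairing. Its verification follows \cite[Proposition 4.6]{Ro}, and the induction in \S\ref{ss:uniqueness} uses the device of Bass and Tate \cite{BT}. The universal property of the homotopy sheaf was noted in \cite{AH}, where it serves to prove birational invariance. Following \cite[\S7]{Ro}, Feld \cite{Fe2} made quadratic zero cycles into a Milnor--Witt cycle module, so $\cZ$ could also be obtained from his equivalence of categories \cite{Fe1}. We do not use that equivalence, since a Mayer--Vietoris argument suffices. The contribution of this note is to show that Merkurjev's method runs directly in Morel's setting and proves Theorem \ref{intro:main}.

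\section{Preliminaries}
This section states the results of Morel that we use and fixes notation. Homotopy modules are recalled in \S\ref{ss:hm}, their residues and transfers in \S\ref{ss:res}, and the presentation of Chow--Witt groups by cycles in \S\ref{ss:cycles}.

A \emph{field} is always a finitely generated extension of $k$. A \emph{valuation} $v$ on a field $F$ is a discrete valuation whose ring $\OO_v$ is the local ring of a codimension $1$ point on a smooth $k$-variety with function field $F$. Since $k$ is perfect, a normal variety would do equally well. Hence extensions of $v$ to finite extensions of $F$ are valuations, and so are the places of a function field in one variable over $F$. Presheaves on smooth $k$-schemes are extended to essentially smooth schemes by colimits. A bar denotes restriction from $\OO_v$ to its residue field $\kappa(v)$.

\subsection{Homotopy modules}\label{ss:hm}
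For an abelian sheaf $A$, let $A_{-1}(U)$ be the kernel of the restriction $A(U\times\gm)\to A(U)$ to $1\in\gm$. A \emph{homotopy module} $M$ is a sequence $(M_n)_{n\in\Z}$ of strictly $\aone$-invariant Nisnevich sheaves together with isomorphisms $M_n\cong(M_{n+1})_{-1}$.

\begin{thm}[Morel]\label{thm:morel}\leavevmode
\begin{itemize}
\item[i)] The homotopy sheaves of an $\aone$-local $S^1$-spectrum $\mathcal E$ are strictly $\aone$-invariant, and $\bpi_i(\Omega_{\gm}\mathcal E)=\bpi_i(\mathcal E)_{-1}$.
\item[ii)] There is a $t$-structure on $\SH(k)$ for which suspension spectra of smooth schemes are connective. The functor $\mathcal E\mapsto(\bpi_0^s(\mathcal E\wedge\gm^{\wedge n}))_n$ identifies its heart with the category of homotopy modules.
\item[iii)] This functor sends the sphere spectrum to unramified Milnor--Witt $K$-theory $\K$.
\end{itemize}
\end{thm}

See \cite[Theorem 6.1.8, Corollary 6.2.9]{Mo3} and \cite[Lemma 4.3.11, Theorem 5.2.6, \S6]{Mo1}. Recall that $\K(F)$ is generated by symbols $[a]$, $a\in F^\times$, of degree $1$ and an element $\eta$ of degree $-1$. One has $\K_0(F)=GW(F)$, with $\langle a\rangle=1+\eta[a]$. The element $\epsilon=-\langle-1\rangle$ is central, $\epsilon^2=1$, and the ring is $\epsilon$-commutative.

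Let $\Pi(X)$ be the homotopy module attached to $\Sus X_+$, so that $\Pi(X)_0=\bpi_0^s(\Sus X_+)$. If $HM$ is the object of the heart corresponding to $M$, connectivity gives
\begin{equation}\label{eq:free}
\Hom(\Pi(X),M)=\Hom_{\SH(k)}(\Sus X_+,HM)=M_0(X).
\end{equation}
The bijection is evaluation on the class $\iota\in\Pi(X)_0(X)$ of the identity.

By (iii), a homotopy module is a graded $\K$-module. Its structure isomorphisms are multiplication by $[t]$, where $t$ is the coordinate on $\gm$, and morphisms of homotopy modules are the graded $\K$-linear maps. Conversely, a strictly $\aone$-invariant graded $\K$-module for which the maps $[t]:M_n\to(M_{n+1})_{-1}$ are bijective is a homotopy module, and the resulting action of $\K$ is the given one. This is clear for symbols. For $\eta$ it follows from the relation $[s][t]\eta=[st]-[s]-[t]$ on $\gm\times\gm$.

\subsection{Residues and transfers}\label{ss:res}
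\subsubsection*{Residues}
Let $M$ be a homotopy module and $v$ a valuation on $F$ with uniformizer $\pi$. There is a residue map $\partial_v^\pi:M_n(F)\to M_{n-1}(\kappa(v))$, natural in $M$, with the following properties (\cite[\S6.4]{Mo3}, \cite[\S\S3.2, 4.1, 5.1]{Mo4}).
\begin{itemize}
\item[(R1)] $M(\OO_v)$ is the kernel of $\partial_v^\pi$. For a smooth variety $U$, the group $M(U)$ is the intersection in $M(k(U))$ of the groups $M(\OO_{U,y})$, with $y$ of codimension $1$.
\item[(R2)] Residues commute with essentially smooth local extensions $\OO_v\subset\OO_w$, if the same uniformizer is used for both rings.
\item[(R3)] For $m\in M(\OO_v)$ and $q\in\K(F)$ we have $\partial_v^\pi(qm)=\partial_v^\pi(q)\bar m$; in particular $\partial_v^\pi([\pi]m)=\bar m$. For $q\in\K_r(\OO_v)$ and $m\in M(F)$ we have $\partial_v^\pi(qm)=\epsilon^r\bar q\,\partial_v^\pi(m)$.
\end{itemize}
We will construct morphisms on fields, by the following standard argument (compare \cite[\S2.1]{Mo4}).

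\begin{lem}\label{lem:fields}
Let $P$ be a presheaf of sets on smooth $k$-schemes, and let $\phi_F:P(F)\to M_n(F)$ be maps compatible with separable field extensions. Suppose that, for every valuation $v$ on $F$ and every $a\in P(\OO_v)$, the element $\phi_F(a)$ lies in $M_n(\OO_v)$ and restricts to $\phi_{\kappa(v)}(\bar a)$. Then the $\phi_F$ come from a unique morphism $P\to M_n$.
\end{lem}

\begin{proof}
For a smooth variety $U$, the map $\phi_{k(U)}$ induces a map $P(U)\to M_n(U)$ by (R1). Sections of $M_n$ can be compared at generic points. So the hypotheses say that these maps commute with pullback along smooth morphisms and along inclusions of smooth divisors. Any morphism is a closed immersion, namely its graph, followed by a smooth projection. Near a generic point of its source, that closed immersion is a composite of inclusions of smooth divisors.
\end{proof}

\subsubsection*{Transfers}
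For a one-dimensional $F$-vector space $\Lambda$, put $M(F;\Lambda)=M(F)\otimes_{\Z[F^\times]}\Z[\Lambda\smallsetminus0]$, where $a\in F^\times$ acts on $M(F)$ by $\langle a\rangle$. Write $\omega_F=\det\Omega_{F/k}$ and $\omega_{E/F}=\omega_E\otimes_F\omega_F^{-1}$. If $d\pi\wedge\lambda$ generates $\omega_{\OO_v}=\det\Omega_{\OO_v/k}$, the rule
\[
\partial_v\bigl(m\otimes(d\pi\wedge\lambda)\bigr)=\partial_v^\pi(m)\otimes\bar\lambda
\]
defines a map $\partial_v:M_n(F;\omega_F)\to M_{n-1}(\kappa(v);\omega_{\kappa(v)})$ independent of choices.

\begin{thm}[Morel]
For finite extensions $E/F$ there are homomorphisms
\[
\tr_{E/F}:M_n(E;\omega_E)\longrightarrow M_n(F;\omega_F),
\]
natural in $M$, with the following properties.
\begin{itemize}
\item[\textup{(T1)}] They are transitive in towers, and $\tr_{F/F}$ is the identity.
\item[\textup{(T2)}] $\tr_{E/F}(qm)=q\tr_{E/F}(m)$ if $q\in\K(F)$, and $\tr_{E/F}(qm)=\tr_{E/F}(q)m$ if $m\in M(F)$. Transfers can therefore be twisted by any line over $F$; in particular we get $\tr_{E/F}:M(E;\omega_{E/F})\to M(F)$.
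\item[\textup{(T3)}] If $F'/F$ is separable and $E\otimes_FF'=\prod E_i$, then $\tr_{E/F}(m)_{F'}=\sum_i\tr_{E_i/F'}(m_{E_i})$ for $m\in M(E;\omega_{E/F})$.
\item[\textup{(T4)}] For a valuation $v$ on $F$, we have $\partial_v\tr_{E/F}=\sum_{w\mid v}\tr_{\kappa(w)/\kappa(v)}\partial_w$.
\item[\textup{(T5)}] $\sum_v\tr_{\kappa(v)/F}\partial_v=0$ on $M(F(t);\omega_{F(t)})$, where $v$ runs over the closed points of $\pone_F$.
\end{itemize}
\end{thm}

The construction is that of Bass and Tate \cite[\S\S4.2, 5.1]{Mo4}. If $E=\kappa(v)$ for a closed point $v$ of $\aone_F$, every element of $M(E;\omega_E)$ has the form $\partial_v\tilde m$, where $\tilde m$ has no other residue on $\aone_F$. Its transfer is $-\partial_\infty\tilde m$. In general one composes along a tower of simple extensions. Thus (T1) and (T5) determine the transfers, while (T2) and (T3) follow from (R2) and (R3). Independence of the tower is \cite[Theorem 4.27 and \S5.1]{Mo4}, and (T4) is contained in \cite[Corollary 5.30]{Mo4}. See also the exposition in \cite[\S4.3]{Ba}.

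\subsection{Quadratic zero cycles}\label{ss:cycles}
Let $\mathcal L$ be a line bundle on an essentially smooth scheme $Y$. Sheafifying the twist above gives sheaves $\K_n(\mathcal L)$. By \cite[Th\'eor\`eme 5.3]{Mo2}, these are the sheaves written as fiber products in \cite{AH}. The Nisnevich cohomology of $\K_n(\omega_Y\otimes\mathcal L)$ is computed, compatibly with smooth pullback, by the \emph{Rost--Schmid complex} (\cite[\S5.1, Corollary 5.43]{Mo4}, \cite[\S\S1--2]{Fa2}). Its term of degree $i$ is
\[
\bigoplus_{y\in Y^{(i)}}\K_{n-i}(\kappa(y);\omega_{\kappa(y)}\otimes\mathcal L).
\]
The component of its differential from $y$ to $z$ is $\sum_w\tr_{\kappa(w)/\kappa(z)}\partial_w$, where $w$ runs over the points above $z$ in the normalization of $\overline{\{y\}}$.

We need this complex for the sheaf $\K_{d+n}(\omega_X)$ on $X_F$ and on $X_{\OO_v}$. On $X_F$ its last term, in degree $d$, is the group of cycles
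\[
C_n(F)=\bigoplus_{x\in X_F\text{ closed}}\K_n(\kappa(x);\omega_{\kappa(x)/F}).
\]
If $E/F$ is finite, a point $x\in X(E)$ determines a closed point of $X_F$, whose residue field we denote by $F(x)\subset E$. For $q\in\K_n(E;\omega_{E/F})$, let
\[
\{q,x\}_{E/F}\in C_n(F)
\]
be that closed point with coefficient $\tr_{E/F(x)}(q)$. The symbols with $E=F(x)$ generate $C_n(F)$.

Since $X$ is proper, $X(E)=X(\OO_w)$ for every valuation $w$ on a field $E$. So each $x\in X(E)$ has a reduction $x_w\in X(\kappa(w))$, and every valuation contributes in the two formulas that follow. On $X_F$, the boundaries in $C_n(F)$ are generated by the cycles
\begin{equation}\label{eq:boundary}
\sum_{w\text{ a place of }E/F}\{\partial_wq,x_w\}_{\kappa(w)/F},
\end{equation}
where $E$ is the function field of an integral curve in $X_F$, the point $x\in X(E)$ is its generic point, and $q\in\K_{n+1}(E;\omega_{E/F})$.

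On $X_{\OO_v}$, the term of degree $d$ contains $C_n(F)$ as a summand. The term of degree $d+1$ is $C_{n-1}(\kappa(v))$, once we identify $\omega_{\OO_v}\otimes\kappa(v)$ with $\omega_{\kappa(v)}$ by $d\pi\wedge\lambda\mapsto\bar\lambda$. The differential restricts to a map $D_v^\pi:C_n(F)\to C_{n-1}(\kappa(v))$, given for $E=F(x)$ by
\begin{equation}\label{eq:D}
D_v^\pi\{q,x\}_{E/F}=\sum_{w\mid v}\{\partial_wq,x_w\}_{\kappa(w)/\kappa(v)}.
\end{equation}

\section{The universal property of zero cycles}
We now carry out the three steps described in the introduction. The outcome is Theorem \ref{thm:universal}. We use the same notation for a cycle and for its class.

\subsection{The homotopy module of zero cycles}\label{ss:module}
Let $\cZ_n$ be the Nisnevich sheaf associated with the presheaf
\[
U\longmapsto H^d_{\Nis}(X\times U,\K_{d+n}(\omega_X)).
\]
Fields are points for the Nisnevich topology, so $\cZ_n(F)$ is the quotient of $C_n(F)$ by the boundaries \eqref{eq:boundary}. In particular, $\cZ_0(F)=\CH_0(X_F)$.

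\begin{prop}\label{prop:module}
The sheaves $\cZ_n$ form a homotopy module, on which $\K(F)$ acts by left multiplication on the coefficients of cycles.
\end{prop}

\begin{proof}
The presheaf of complexes $\mathcal E_n(U)=R\Gamma_{\Nis}(X\times U,\K_{d+n}(\omega_X))$ satisfies Nisnevich descent. With $p$ denoting the projections to $U$, consider the maps
\[
p^*:\mathcal E_n(U)\to\mathcal E_n(U\times\aone),\qquad
(p^*,[t]p^*):\mathcal E_{n+1}(U)\oplus\mathcal E_n(U)\to\mathcal E_{n+1}(U\times\gm).
\]
If $X$ is replaced by an open subset on which $\omega_X$ is trivial, both are quasi-isomorphisms, because $\K$ is a homotopy module. By Mayer--Vietoris they are quasi-isomorphisms for $X$ itself. Viewed as an $S^1$-spectrum, $\mathcal E_n$ is thus $\aone$-local and equivalent to $\Omega_{\gm}\mathcal E_{n+1}$. By Theorem \ref{thm:morel}(i), the sheaf $\cZ_n=\bpi_{-d}(\mathcal E_n)$ is strictly $\aone$-invariant, and cup product with $[t]$ identifies it with $(\cZ_{n+1})_{-1}$.

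Let $q\in\K_r$ act on $\cZ$ by cup product with $\epsilon^{dr}q$. This is again a module structure, and by \S\ref{ss:hm} it makes $\cZ$ a homotopy module. By (R3) and (T2), left multiplication by $q$ on the coefficient sheaf extends to the Rost--Schmid complex as multiplication by $\epsilon^{ir}q$ in degree $i$. In degree $d$ the two factors $\epsilon^{dr}$ cancel.
\end{proof}

\begin{lem}\label{lem:residue}
The residue map $\partial_v^\pi$ of $\cZ$ is induced by $D_v^\pi$.
\end{lem}

\begin{proof}
Put $\kappa=\kappa(v)$. Both maps commute with essentially \'etale local extensions of $\OO_v$ having residue field $\kappa$. We may therefore assume that $\OO_v$ contains $\kappa$. Indeed, lift a separating transcendence basis of $\kappa/k$ to obtain a subfield $\kappa_0\subset\OO_v$, and localize $\OO_v\otimes_{\kappa_0}\kappa$ at the kernel of its map to $\kappa$. Now $\OO_v$ is essentially \'etale over $\kappa[\pi]$, so $F/\kappa$ is separable.

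For a finite extension $E/\kappa$, the ring $E\otimes_\kappa\OO_v$ is a discrete valuation ring with uniformizer $\pi$ and residue field $E$. Hence \eqref{eq:D} gives $D_v^\pi([\pi]c_F)=c$ for every $c\in C_{n-1}(\kappa)$.

Given $z\in C_n(F)$, take $c=D_v^\pi z$. Then $z-[\pi]c_F$ is a cocycle on $X_{\OO_v}$, so its class lies in $\cZ_n(\OO_v)$. By (R1) and (R3), $\partial_v^\pi z=\partial_v^\pi([\pi]c_F)=c$.
\end{proof}

\begin{cor}
There is a morphism $\delta:X\to\cZ_0$ such that $\delta(x)=\{1,x\}_{F/F}$ for every field $F$ and every $x\in X(F)$.
\end{cor}

\begin{proof}
The formula commutes with separable extensions. For $x\in X(\OO_v)$, Lemma \ref{lem:residue} gives $\partial_v^\pi(q\,\delta(x))=\partial_v^\pi(q)\,\delta(\bar x)$. Taking $q=1$ shows that $\delta(x)\in\cZ_0(\OO_v)$, and taking $q=[\pi]$ shows that it restricts to $\delta(\bar x)$. Apply Lemma \ref{lem:fields}.
\end{proof}

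\subsection{Existence of extensions}\label{ss:existence}
\begin{prop}\label{prop:existence}
Let $M$ be a homotopy module and $u:X\to M_0$ a morphism. There is a morphism of homotopy modules $\beta_u:\cZ\to M$ with $\beta_u\delta=u$, given on fields by
\begin{equation}\label{eq:beta}
\beta_u\{q,x\}_{E/F}=\tr_{E/F}(q\,u(x)).
\end{equation}
\end{prop}

\begin{proof}
Define $\beta_u:C_n(F)\to M_n(F)$ by \eqref{eq:beta} for $E=F(x)$. By (T1) and (T2) the formula then holds for every finite $E/F$. These maps are $\K(F)$-linear by (T2), and they commute with separable extensions by (T3).

If $w$ is a valuation on $E$ and $x\in X(E)=X(\OO_w)$, then $u(x)$ lies in $M_0(\OO_w)$ and restricts to $u(x_w)$. So (R3) gives
\[
\partial_w(q)\,u(x_w)=\partial_w(q\,u(x)).
\]
We use this identity twice. First consider a boundary \eqref{eq:boundary}, and choose $t\in E$ transcendental over $F$. By (T1), (T4) and (T5), its image under $\beta_u$ is
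\[
\sum_w\tr_{\kappa(w)/F}\partial_w(q\,u(x))
=\sum_{v\in\pone_F}\tr_{\kappa(v)/F}\,\partial_v\tr_{E/F(t)}(q\,u(x))=0.
\]
Hence $\beta_u$ is defined on $\cZ_n(F)$. Next let $v$ be a valuation on $F$. By \eqref{eq:D} and (T4), twisted by $\omega_{\OO_v}^{-1}$,
\[
\beta_uD_v^\pi\{q,x\}_{E/F}
=\sum_{w\mid v}\tr_{\kappa(w)/\kappa(v)}\partial_w(q\,u(x))
=\partial_v^\pi\beta_u\{q,x\}_{E/F}.
\]
By Lemma \ref{lem:residue}, this says that $\beta_u$ commutes with residues. It therefore carries $\cZ_n(\OO_v)$ into $M_n(\OO_v)$ and commutes with the restriction $a\mapsto\bar a=\partial_v^\pi([\pi]a)$. Lemma \ref{lem:fields} now gives morphisms of sheaves $\cZ_n\to M_n$. Their $\K$-linearity and the equation $\beta_u\delta=u$ hold on fields, hence everywhere by (R1).
\end{proof}

\subsection{Uniqueness of extensions}\label{ss:uniqueness}
\begin{prop}\label{prop:uniqueness}
A morphism of homotopy modules $\phi:\cZ\to M$ with $\phi\delta=0$ is zero.
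\end{prop}

\begin{proof}
By (R1) it suffices to show that $\phi$ kills every generator $\{q,x\}_{E/F}$ with $E=F(x)$. We use induction on $[E:F]$, for all fields $F$ at once. If $E=F$, the generator is $q\,\delta(x)$, which $\phi$ kills. Otherwise choose $\theta\in E\smallsetminus F$ and put
\[
z=\{[t-\theta]\,q,\,x\}_{E(t)/F(t)}\in\cZ(F(t)).
\]
The twist here is constant along $\pone_E$, because $\omega_{\pone_E/k}\otimes\omega_{\pone_F/k}^{-1}$ is the pullback of $\omega_{E/F}$. So the only residues of $[t-\theta]q$ on $\pone_E$ are at $\theta$ and $\infty$.

By Lemma \ref{lem:residue} and \eqref{eq:D}, the only possible residue of $z$ on $\aone_F$ is at the point below $\theta$, and it has the form $\{q',x\}_{E/F(\theta)}$. By induction $\phi$ kills this class. Thus $\phi(z)$ has no residue on $\aone_F$, and so lies in $M(\aone_F)=M(F)$. Its residue at $\infty$ must then vanish too. Since $\partial_\infty^{1/t}[t-\theta]=\epsilon$, we get
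\[
0=\partial_\infty^{1/t}\phi(z)=\phi(\partial_\infty^{1/t}z)=\epsilon\,\phi\{q,x\}_{E/F},
\]
and $\epsilon$ is a unit.
\end{proof}

Propositions \ref{prop:existence} and \ref{prop:uniqueness} together say the following.

\begin{thm}\label{thm:universal}
For every homotopy module $M$, the map $\phi\mapsto\phi\delta$ is a bijection $\Hom(\cZ,M)\to M_0(X)$. Its inverse is $u\mapsto\beta_u$.\qed
\end{thm}

\section{Stable $\aone$-homotopy and rational points}
It remains to deduce the theorems of the introduction. The main theorem and its compatibilities are proved in \S\ref{ss:main}, and the application to rational points in \S\ref{ss:points}.

\subsection{The zeroth homotopy sheaf}\label{ss:main}
\begin{thm}\label{thm:main}
Let $X$ be a smooth proper variety over an infinite perfect field $k$ of characteristic different from $2$. Then $\beta_\iota:\cZ\to\Pi(X)$ is an isomorphism of homotopy modules. In degree $0$ it gives isomorphisms
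\[
\CH_0(X_L)\stackrel{\sim}{\longrightarrow}\bpi_0^s(\Sus X_+)(L),\qquad
\{q,x\}_{E/L}\longmapsto\tr_{E/L}(q\,\iota(x)),
\]
natural in the finitely generated extension $L/k$.
\end{thm}

\begin{proof}
By \eqref{eq:free} and Theorem \ref{thm:universal}, the pairs $(\Pi(X),\iota)$ and $(\cZ,\delta)$ corepresent the same functor, and $\beta_\iota\delta=\iota$. So $\beta_\iota$ is an isomorphism by the Yoneda lemma. Being a morphism of sheaves, it commutes with all field extensions.
\end{proof}

Let $\mathbf H_0^S(X)$ be the zeroth Suslin homology sheaf. Its value on $L$ is the group of $0$-cycles on $X_L$ modulo the differences $W|_1-W|_0$, where $W$ is a finite correspondence from $\aone_L$ to $X$. For proper $X$ this relation is rational equivalence \cite[Proposition 1.6]{Fu}, so $\mathbf H_0^S(X)(L)=CH_0(X_L)$.

\begin{thm}\label{thm:compat}
Identify $\bpi_0^s(\Sus X_+)(L)$ with $\CH_0(X_L)$ by Theorem \ref{thm:main}.
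\begin{itemize}
\item[A)] The Hurewicz map to $\mathbf H_0^S(X)(L)$ is the forgetful map $\CH_0(X_L)\to CH_0(X_L)$, and it is surjective.
\item[B)] The map induced by $X\to\Spec k$ is Fasel's pushforward $\tdeg:\CH_0(X_L)\to GW(L)$.
\item[C)] For $z\in\CH_0(X_L)$, the rank of $\tdeg(z)$ is the degree of the image of $z$ in $CH_0(X_L)$.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{thm:universal}, a morphism $h:\Pi(X)\to M$ satisfies $h\beta_\iota=\beta_u$ with $u=h\iota$. It is therefore computed by \eqref{eq:beta}.

A) The Hurewicz map is the degree $0$ part of such a morphism, where $M$ is the homotopy module with transfers attached to the motive of $X$, and $u(x)$ is the class of $x$. On this module $\eta$ acts by zero, so a form acts by its rank. Voevodsky's transfers make $M$ a cycle module \cite{De1}. Hence they satisfy (T1) and (T5), and agree with Morel's. Formula \eqref{eq:beta} thus sends a closed point with coefficient $q$ to the same point with coefficient $\rk q$. Forms of rank $1$ give surjectivity.

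B) Here $M=\K$ and $u=1$, so the map is $\{q,x\}_{E/L}\mapsto\tr_{E/L}(q)$. This is the definition of the pushforward in \cite{Fa2}. On Grothendieck--Witt groups these transfers are the Scharlau transfers used in \cite{Fa1}; see \cite[\S1]{Fa2} or \cite{De2}.

C) This follows from A), B) and naturality of the Hurewicz map for $X\to\Spec k$.
\end{proof}

\subsection{Zero cycles of degree $1$}\label{ss:points}
\begin{thm}\label{thm:points}
Let $X$ and $k$ be as in Theorem \ref{thm:main}. The morphism $\Sus X_+\to\Sus\Spec k_+$ has a section in $\SH(k)$ if and only if there is a $0$-cycle of degree $1$ on $X$.
\end{thm}

\begin{proof}
By Theorems \ref{thm:main} and \ref{thm:compat}B, a section exists if and only if the ideal $J=\tdeg(\CH_0(X))$ of $GW(k)$ contains $1$. If it does, Theorem \ref{thm:compat}C provides a $0$-cycle of degree $1$.

For the converse, put $m_\epsilon=\sum_{i=0}^{m-1}\langle-1\rangle^i$. A closed point of $X$ of degree $m$ has residue field $E=k[t]/(f)$, with $f$ monic of degree $m$. Apply (T5) to $[f]\otimes dt$. Its only residue on $\aone_k$ is at $f$. Since $[t^m]=\epsilon\,m_\epsilon[1/t]$ and $dt=-t^2d(1/t)$, its residue at $\infty$ is $\langle-1\rangle\epsilon\,m_\epsilon=-m_\epsilon$. Hence $m_\epsilon$ is a transfer from $E$, and lies in $J$.

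The identity $(a+b)_\epsilon=a_\epsilon+\langle-1\rangle^ab_\epsilon$ shows that the set of $m\geq1$ with $m_\epsilon\in J$ is closed under positive differences. If $X$ has a $0$-cycle of degree $1$, the degrees of its closed points have greatest common divisor $1$, and Euclid's algorithm gives $1=1_\epsilon\in J$.
\end{proof}

\end{document}
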